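\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\y}{\mathbf y}
\newcommand{\n}{\mathbf n}
\newcommand{\uu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\p}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

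\begin{document}

\title{Fluids, Convex Surfaces, and the Global Realization\\ of Solutions of the Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the correspondence that identifies the momentum flux of a planar flow with the second fundamental form, divided by the area element, of a surface in $\R^3$. Acharya, Chen, Li, Slemrod, and Wang constructed such an evolving surface locally in space-time for analytic solutions of the Euler equations with $uv\neq0$. We construct it for every bounded weak solution, on the whole time interval, and on the whole of any domain that is conformally equivalent to a bounded one. The surface is embedded and strictly convex, and it is smooth when the flow is smooth. In particular, wild solutions are represented by surfaces without wrinkles. Among finitely connected domains, our hypothesis is also necessary. On the whole plane there is a smooth bounded steady vortex that is represented by no smooth immersion, whatever constant is added to the pressure.
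\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

This paper is about the question of which planar flows can be seen as surfaces moving in space. Following Chen-Slemrod-Wang \cite{CSW}, one attaches to a velocity $(u,v)$ and a pressure $p$ the three functions
\[
L=v^2+p,\qquad M=-uv,\qquad N=u^2+p .
\]
One then asks for a surface whose second fundamental form, divided by the area element, has these coefficients. For such a surface, the Codazzi equations turn the balance of momentum into a geometric flow.

The main existence theorem for this problem is due to Acharya-Chen-Li-Slemrod-Wang \cite[Theorem 5.1, Corollary 5.1]{ACLSW}. It produces the evolving surface for an analytic solution of the incompressible Euler equations, in a space-time neighborhood of a point where $uv\ne0$, after the pressure has been made positive by adding a constant. Analogues for compressible flow and for general continua are given in \S8--\S9 of the same paper. The proofs use the Cauchy-Kowalewski theorem, and a local $C^\infty$ version is suggested in \cite[Remark 4.2]{ACLSW}. Thus the wild solutions of De Lellis-Sz\'ekelyhidi Jr.\ \cite{DS}, which motivated the theory, lie outside its scope. For these, \cite[\S7]{ACLSW} proposes a formal link with the wrinkled surfaces of Nash and Kuiper. The later work of Li-Slemrod \cite{LS} goes in the other direction, from a given surface to steady flows on it; see also the survey \cite{Li}. We know of no subsequent extension of the existence theorem itself.

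We remove analyticity, the condition $uv\neq0$, and locality in both space and time. Let $\Omega\subset\R^2$ be conformally equivalent to a bounded domain. This includes all bounded domains, channels, half-planes, and exteriors of obstacles. We prove that \emph{every bounded weak solution on $\Omega$ is realized, on all of $\Omega$ and for as long as it exists, by embedded strictly convex surfaces} (Theorem \ref{T51}). The surface depends continuously on the momentum flux, and it is of class $C^{m+2,\alpha}$ where the flux is of class $C^{m,\alpha}$. For smooth flows we also solve the geometric flow, uniquely and for all time, from a prescribed initial convex cap with the normal held fixed on the boundary (Theorem \ref{T52}).

One would like to have the same conclusion on every domain, but this is false. We exhibit a smooth bounded steady vortex on $\R^2$ that has no smooth realization for any choice of the constant in the pressure (Theorem \ref{T74}). As a result, \emph{a finitely connected domain $\Omega$ admits smooth realizations of all smooth bounded flows if and only if $\R^2\setminus\Omega$ is infinite} (Corollary \ref{C75}). Boundedness of the pressure cannot be dropped either, nor can the absence of vacuum in the compressible case.

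The existence proof treats the slope of the surface, rather than its metric, as the unknown. It is classical that a surface of nonzero curvature can be recovered from its Gauss map and the conformal structure of its second fundamental form. This goes back to Lelieuvre's formulas; see G\'alvez-Mart\'inez \cite{GM} for the representation theorem and Cartan \cite{Cartan} for the local analytic problem of prescribing the second fundamental form itself. In our problem, the Gauss map has to be a weighted harmonic map with nonvanishing Jacobian. After central projection, both of its components solve one and the same scalar divergence-form equation. The Rad\'o-Kneser-Choquet theorem of Alessandrini-Nesi \cite{AN01} then controls the Jacobian globally, even for measurable coefficients. Our uniqueness argument adapts the known uniqueness of harmonic maps into a hemisphere \cite{JK,SS}. The counterexample combines an identity of Kazdan-Warner type \cite{KW} with a variable-curvature form of the Bochner formula for harmonic maps of surfaces \cite{SY}. The latter replaces any assumption on the surface at infinity.

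In \S\ref{S2}, we fix the equations and define realizations. In \S\ref{S3}, we derive the system for the slope, and in \S\ref{S4}, we solve its Dirichlet problem and prove convexity. The main theorems are stated and proved in \S\ref{S5}. Wild solutions, compressible flow, and general continua are treated in \S\ref{S6}. The nonexistence results are in \S\ref{S7}, and \S\ref{S8} records what remains open.

\section{Basic Equations}\label{S2}

\subsection{Geometric equations}

For a smooth immersion $\y:\Omega\to\R^3$, set
\[
g_{ij}=\p_i\y\cdot\p_j\y,\qquad
\n=\frac{\p_1\y\times\p_2\y}{|\p_1\y\times\p_2\y|},\qquad
h_{ij}=-\frac{\p_i\n\cdot\p_j\y}{\sqrt{\det\bg}},
\]
and write
\[
h=\begin{bmatrix}L&M\\M&N\end{bmatrix},\qquad
S=\cof h=\begin{bmatrix}N&-M\\-M&L\end{bmatrix}.
\]
Repeated indices are summed. The basis dual to $(\p_1\y,\p_2\y)$ is $(\p_2\y\times\n,\ \n\times\p_1\y)/\sqrt{\det\bg}$. Expanding $\p_i\n$ in it gives $\n\times\p_i\n=h_{i2}\p_1\y-h_{i1}\p_2\y$, that is,
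\begin{equation}\label{lel}
S^{1j}\p_j\y=\n\times\p_2\n,\qquad S^{2j}\p_j\y=-\n\times\p_1\n .
\end{equation}
Hence
\begin{equation}\label{normal}
\p_i(S^{ij}\p_j\y)=2\,\p_1\n\times\p_2\n\quad\text{is parallel to }\n .
\end{equation}
The tangential part of \eqref{normal} is the pair of Codazzi equations. Together with the Gauss equation for the curvature $\kappa$, they read
\begin{equation}\label{GC}
\p_jS^{kj}+\Gamma^k_{ij}S^{ij}=0\quad(k=1,2),\qquad \det S=\kappa .
\end{equation}

\subsection{The Euler equations and the geometric flow}

With $\uu=(u^1,u^2)=(u,v)$, the incompressible Euler equations are
\begin{equation}\label{euler}
\p_t\uu+\dv S=0,\qquad \dv\uu=0,\qquad S=\uu\otimes\uu+p\,\Id .
\end{equation}
Weak solutions are solutions in the sense of distributions; no boundary condition is imposed unless stated. The eigenvalues of the flux $S$ are $p$ and $p+|\uu|^2$. Adding a function of time to $p$ does not affect \eqref{euler}.

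Suppose that the flux of a smooth solution coincides with $\cof h$ for a family of smooth immersions. Then \eqref{GC} and \eqref{euler} give
\begin{equation}\label{flow}
\p_tu^k=\Gamma^k_{22}L-2\Gamma^k_{12}M+\Gamma^k_{11}N\quad(k=1,2),\qquad
\p_k\big(\Gamma^k_{ij}S^{ij}\big)=0 .
\end{equation}
Equations \eqref{GC} and \eqref{flow} form the geometric flow (3.1)--(3.3), (3.5) of \cite{ACLSW}.

\subsection{Realizations}

\begin{definition}\label{D21}
Let $S$ be a field of symmetric $2\times2$ matrices on $\Omega$. A map $\y\in C\cap W^{1,2}_{\rm loc}(\Omega;\R^3)$ \emph{realizes} $S$ if $\p_1\y\times\p_2\y\ne0$ a.e., its unit normal $\n$ has a representative in $C\cap W^{1,2}_{\rm loc}$, and
\[
-\p_i\n\cdot\p_j\y=|\p_1\y\times\p_2\y|\,(\cof S)_{ij}\qquad\text{a.e.}
\]
A \emph{smooth realization} is a $C^\infty$ immersion with this property.
\end{definition}

If $\y$ realizes $S$, then $-\y$ realizes $-S$. If $\chi$ is a smooth orientation-preserving diffeomorphism, the chain rule shows that $\tilde\y$ realizes $\tilde S$ if and only if $\tilde\y\circ\chi$ realizes $S$, where
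\begin{equation}\label{change}
\tilde S\circ\chi=\frac{D\chi\,S\,D\chi^\top}{\det D\chi}.
\end{equation}
For conformal $\chi$, the matrices $S$ and $\tilde S\circ\chi$ have the same eigenvalues.

For $\Lambda\ge1$, let $\cS_\Lambda(\Omega)$ be the set of measurable symmetric fields with $\Lambda^{-1}\Id\le S\le\Lambda\,\Id$. For such a field, put
\[
\sigma=\frac{S}{\det S}=(\cof S)^{-1}\in\cS_\Lambda(\Omega).
\]
We call a $C^1$ function on an open set \emph{strictly convex} if its graph lies strictly above each of its tangent planes, except at the point of contact.

\section{The Equations for the Slope}\label{S3}

In this section and the next, $G\subset\R^2$ is a bounded convex domain with smooth boundary. We look for a surface $\y=(X,Z)$, with $X\in\R^2$, whose normal is
\[
\n[\phi]=\frac{(-\phi,1)}{W},\qquad W=\sqrt{1+|\phi|^2}.
\]
We call $\phi=(\phi^1,\phi^2)$ the \emph{slope}. The realization problem reduces to the system
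\begin{equation}\label{slope}
\dv\Big(\frac{\sigma\nabla\phi^k}{1+|\phi|^2}\Big)=0,\qquad k=1,2 .
\end{equation}

\begin{lemma}\label{L31}
Let $S\in\cS_\Lambda(G)$, and let $\phi\in W^{1,r}(G;\R^2)$, $r>2$, solve \eqref{slope}. Then there is $\y=(X,Z)\in W^{1,r}(G;\R^3)$, unique up to translation, such that
\begin{equation}\label{recon}
\cof DX=W^{-2}D\phi\,\sigma,\qquad dZ=\phi\cdot dX .
\end{equation}
If $\det D\phi>0$ a.e., then $\y$ realizes $S$, with normal $\n[\phi]$.

Conversely, if $\y$ is a smooth realization of $S$ with $n^3>0$, then its slope $\phi=-(n^1,n^2)/n^3$ satisfies \eqref{slope} and \eqref{recon}.
\end{lemma}

\begin{proof}
Let $J$ be the rotation by $\pi/2$, and let $a=W^{-2}\sigma$. The first equation in \eqref{recon} says that
\begin{equation}\label{stream}
\nabla X^2=Ja\nabla\phi^1,\qquad \nabla X^1=-Ja\nabla\phi^2 .
\end{equation}
The right-hand sides are curl free by \eqref{slope}, so $X$ exists. With $h=\cof S=\sigma^{-1}$, we have $D\phi=W^2(\cof DX)h$, and therefore
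\begin{equation}\label{sym}
D\phi^\top DX=W^2(\det DX)\,h,\qquad \det D\phi=W^4\det S\,\det DX .
\end{equation}
Since $D\phi^\top DX$ is symmetric, the form $\phi\cdot dX$ is closed, so $Z$ exists.

For any $\y=(X,Z)$ with $dZ=\phi\cdot dX$,
\begin{equation}\label{graph}
\p_1\y\times\p_2\y=W(\det DX)\,\n[\phi],\qquad
-\p_i\n[\phi]\cdot\p_j\y=W^{-1}(D\phi^\top DX)_{ij}.
\end{equation}
If $\det D\phi>0$, then $\det DX>0$, and \eqref{sym}--\eqref{graph} give the identity in Definition \ref{D21}.

Conversely, for a smooth realization with $n^3>0$, we have $dZ=\phi\cdot dX$ and $\det DX>0$. Then \eqref{graph} gives the first identity in \eqref{sym}, which is equivalent to the first equation in \eqref{recon}. The rows of $\cof DX$ are divergence free, and \eqref{slope} follows.
\end{proof}

\section{The Dirichlet Problem and the Convexity of the Surface}\label{S4}

We use two known results on linear equations.

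\begin{lemma}\label{L41}
Let $a\in\cS_K(G)$.
\begin{enumerate}
\item[\rm(i)] {\rm(Meyers \cite{Meyers}.)} There is $r=r(K,G)>2$ such that $\dv(a\nabla\,\cdot\,):W^{1,r}_0(G)\to W^{-1,r}(G)$ is an isomorphism, with inverse bounded in terms of $K$ and $G$.
\item[\rm(ii)] {\rm(Alessandrini-Nesi \cite{AN01,AN09}.)} Let $U=(U^1,U^2)$ solve $\dv(a\nabla U^k)=0$ in $G$, with $U(x)=x$ on $\p G$. Then $U$ is a homeomorphism of $\overline G$ onto itself, and $\det DU>0$ a.e. Moreover, $\det DU>0$ everywhere in any open set on which $a$ is locally H\"older continuous {\rm(\cite[Theorem 1.1]{AN18}; see also \cite{BMN})}.
\end{enumerate}
\end{lemma}

Given $\Lambda$, we fix $r$ by Lemma \ref{L41}(i) with $K=\Lambda\max_{\overline G}(1+|x|^2)$. Recall that $W^{1,r}(G)$ embeds compactly in $C(\overline G)$. Throughout, $m\geq0$ is an integer, $0<\alpha<1$, and $I$ is an interval.

\begin{proposition}\label{P42}
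For $S\in\cS_\Lambda(G)$, system \eqref{slope} has exactly one solution $\phi\in W^{1,2}(G)\cap C(\overline G)$ with $\phi(x)=x$ on $\p G$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] $\phi\in W^{1,r}(G)$ is a homeomorphism of $\overline G$ onto itself, and $\det D\phi>0$ a.e.
\item[\rm(ii)] If $S\in C^{m,\alpha}_{\rm loc}(U)$ for an open set $U\subset G$, then $\phi\in C^{m+1,\alpha}_{\rm loc}(U)$ and $\det D\phi>0$ in $U$. If $S\in C^\infty(\overline G)$, then $\phi$ is a smooth diffeomorphism of $\overline G$.
\item[\rm(iii)] If $S_j\to S$ in measure, with $S_j\in\cS_\Lambda(G)$, then $\phi_j\to\phi$ in $W^{1,r}(G)$.
\item[\rm(iv)] If $t\mapsto S(t)\in\cS_\Lambda(G)$ is of class $C^\ell$ into $L^\infty(G)$, then $t\mapsto\phi(t)$ is of class $C^\ell$ into $W^{1,r}(G)$. If $S\in C^\infty(\overline G\times I)$ is positive definite, then $\phi\in C^\infty(\overline G\times I)$.
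\end{enumerate}
\end{proposition}

\begin{proof}
The proof has five steps.

\smallskip
\textbf{1.} \emph{Existence.} For $\psi\in C(\overline G;\overline G)$, let $T\psi$ solve the linear problem of Lemma \ref{L41}(ii) with $a=\sigma/(1+|\psi|^2)\in\cS_K(G)$. Then $T\psi$ takes values in $\overline G$, and it is bounded in $W^{1,r}$ independently of $\psi$. If $U_j$ and $U$ solve the linear problem for coefficients $a_j$ and $a$ in $\cS_K(G)$, then $\dv(a_j\nabla(U_j-U))=\dv((a-a_j)\nabla U)$. Hence
\begin{equation}\label{stab}
\|U_j-U\|_{W^{1,r}}\le C\|(a-a_j)\nabla U\|_{L^r}\to0\qquad\text{if $a_j\to a$ in measure}.
\end{equation}
So $T$ is a continuous compact map of the closed convex set $C(\overline G;\overline G)$ into itself. By Schauder's theorem it has a fixed point $\phi$, and Lemma \ref{L41} gives (i).

\smallskip
\textbf{2.} \emph{Uniqueness.} Write $\langle\nabla f,\nabla f'\rangle=\sigma^{ij}\p_if\cdot\p_jf'$, with norm $|\cdot|_\sigma$. For $\psi\in W^{1,2}\cap L^\infty$ and $W=\sqrt{1+|\psi|^2}$, define
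\[
\cE(\psi)=\frac12\int_G|\nabla\n[\psi]|_\sigma^2
=\frac12\int_G\Big(W^{-2}|\nabla\psi|_\sigma^2-|\nabla\log W|_\sigma^2\Big),
\qquad
\cF(\psi)=-\dv(W^{-2}\sigma\nabla\psi).
\]
The variation of $\log W$ in a direction $\zeta\in W^{1,2}_0\cap L^\infty$ is $W^{-2}\psi\cdot\zeta$. Differentiating the second expression for $\cE$, we obtain
\begin{equation}\label{first}
\cE'(\psi)\zeta=\cF(\psi)\big[\zeta-W^{-2}(\psi\cdot\zeta)\psi\big].
\end{equation}

Let $\phi$ be any bounded solution, and set $\n=\n[\phi]$ and $e=|\nabla\n|^2_\sigma$. Every field $\xi\in W^{1,2}_0\cap L^\infty(G;\R^3)$ with $\xi\cdot\n=0$ is the variation of $\n[\phi]$ in some direction $\zeta$. So \eqref{first} gives $\int\langle\nabla\n,\nabla\xi\rangle=0$ for these fields. Splitting a general $\xi\in W^{1,2}_0\cap L^\infty$ into tangential and normal parts, we get
\begin{equation}\label{harm}
\int_G\langle\nabla\n,\nabla\xi\rangle=\int_Ge\,\n\cdot\xi .
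\end{equation}
Let $\psi\in\phi+W^{1,2}_0\cap L^\infty$ and $\bw=\n[\psi]-\n$, so that $2\,\n\cdot\bw=-|\bw|^2$. The choice $\xi=\bw$ in \eqref{harm} yields
\[
2\cE(\psi)-2\cE(\phi)=\int_G\big(|\nabla\bw|_\sigma^2-e|\bw|^2\big).
\]
Since $n^3$ is bounded below by a positive constant, we may also take $\xi=(0,0,|\bw|^2/n^3)$. This yields
\[
\int_Ge|\bw|^2=\int_G\Big\langle\nabla n^3,\nabla\frac{|\bw|^2}{n^3}\Big\rangle
=\int_G\Big(|\nabla\bw|_\sigma^2-(n^3)^2\Big|\nabla\frac{\bw}{n^3}\Big|_\sigma^2\Big).
\]
Consequently,
\begin{equation}\label{gap}
\cE(\psi)-\cE(\phi)=\frac12\int_G(n^3)^2\Big|\nabla\frac{\n[\psi]-\n}{n^3}\Big|_\sigma^2 .
\end{equation}
The right-hand side is positive unless $\psi=\phi$. Thus every solution is the unique minimizer of $\cE$ with its boundary values, and uniqueness follows.

\smallskip
\textbf{3.} \emph{Regularity.} The map $\phi$ is H\"older continuous. Hence the coefficient $a=W^{-2}\sigma$ is H\"older continuous wherever $S$ is, and repeated use of the interior and boundary Schauder estimates \cite{GT} gives the regularity in (ii). The Jacobian is positive in $U$ by Lemma \ref{L41}(ii).

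Suppose that $S\in C^\infty(\overline G)$. Let $\nu$ and $\tau$ be the outer unit normal and a unit tangent at $x\in\p G$. By convexity, the nonconstant solution $\nu\cdot\phi$ of $\dv(a\nabla\,\cdot\,)=0$ attains its maximum at $x$. Hopf's lemma gives $\nu\cdot D\phi(x)\nu>0$. Since $D\phi(x)\tau=\tau$, we conclude that $\det D\phi(x)>0$.

\smallskip
\textbf{4.} \emph{Continuity.} In (iii), any subsequence of $\phi_j$ has a further subsequence that converges uniformly to some $\psi\in C(\overline G;\overline G)$. The coefficients $\sigma_j/(1+|\phi_j|^2)$ then converge in measure to $\sigma/(1+|\psi|^2)$. By \eqref{stab}, $\phi_j\to T\psi$ in $W^{1,r}$ along this subsequence. So $\psi=T\psi$, and $\psi=\phi$ by Step 2.

\smallskip
\textbf{5.} \emph{Differentiability.} The map $(\sigma,\psi)\mapsto\cF(\psi)$ is smooth from $L^\infty\times(x+W^{1,r}_0)$ to $W^{-1,r}$. Its derivative in $\psi$ at the solution is
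\[
\mathcal L\zeta=-\dv(a\nabla\zeta)+2\dv\big(W^{-4}(\phi\cdot\zeta)\,\sigma\nabla\phi\big).
\]
This is an isomorphism plus a compact operator. Suppose that $\mathcal L\zeta=0$. Differentiating \eqref{first} and using $\cF(\phi)=0$, we find $\cE''(\phi)(\zeta,\zeta)=0$. On the other hand, \eqref{gap} with $\psi=\phi+\varepsilon\zeta$ gives
\[
\cE''(\phi)(\zeta,\zeta)=\int_G(n^3)^2\Big|\nabla\frac{\xi}{n^3}\Big|^2_\sigma,
\qquad \xi=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\n[\phi+\varepsilon\zeta].
\]
Hence $\xi=0$, and so $\zeta=0$. Therefore $\mathcal L$ is invertible. The implicit function theorem and Step 2 prove the first part of (iv).

For smooth $S$, the same argument applies with $\sigma\in C^{m,\alpha}(\overline G)$, $\psi\in C^{m+1,\alpha}(\overline G)$, and $\cF(\psi)\in C^{m-1,\alpha}(\overline G)$, for every $m\ge1$. This proves the second part.
\end{proof}

Fix $x_*\in G$. We denote by $\y_G[S]=(X,Z)$ the realization of $S$ given by Proposition \ref{P42} and Lemma \ref{L31}, translated so that it vanishes at $x_*$. By \eqref{recon}, the regularity and the dependence on $S$ stated in Proposition \ref{P42}(ii)--(iv) pass from $\phi$ to $\y_G[S]$. By \eqref{sym}, $DX$ is invertible wherever $D\phi$ is.

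\begin{proposition}\label{P43}
For every $S\in\cS_\Lambda(G)$, the map $X$ is a homeomorphism of $G$ onto an open set. The function $f=Z\circ X^{-1}$ is $C^1$ and strictly convex, and $\nabla f\circ X=\phi$.
\end{proposition}

\begin{proof}
\textbf{1.} We claim that
\begin{equation}\label{support}
Z(x')-Z(x)\ge\phi(x)\cdot\big(X(x')-X(x)\big)\qquad\text{for all }x,x'\in G .
\end{equation}
Define $\Psi=(\phi\cdot X-Z)\circ\phi^{-1}$ and $Y=X\circ\phi^{-1}$ on $G$. With $q=\phi(x)$ and $q'=\phi(x')$, inequality \eqref{support} is the same as
\begin{equation}\label{support2}
\Psi(q)\ge\Psi(q')+Y(q')\cdot(q-q').
\end{equation}
If $S$ is smooth, then $d(\phi\cdot X-Z)=X\cdot d\phi$ gives $\nabla\Psi=Y$. By \eqref{sym},
\[
D^2\Psi\circ\phi=(D\phi)^{-\top}\big(D\phi^\top DX\big)(D\phi)^{-1}>0 .
\]
Since $G$ is convex, \eqref{support2} follows. For general $S$, extend it by $\Id$ and mollify. The mollified fields belong to $\cS_\Lambda(G)$, and the corresponding $\phi$, $X$, $Z$ converge uniformly by Proposition \ref{P42}(iii). So \eqref{support} passes to the limit.

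\smallskip
\textbf{2.} By \eqref{support2} and the continuity of $Y$, the function $\Psi$ is convex and $C^1$, with $\nabla\Psi=Y$. Suppose that $Y(q)=Y(q')=Y_0$ for some $q\ne q'$. Then $q$ and $q'$ both minimize the convex function $z\mapsto\Psi(z)-Y_0\cdot z$. Hence so does every point of the segment $[q,q']$, and $Y=Y_0$ on this segment.

Choose a unit vector $\xi\perp q-q'$, and set $w_1=\xi\cdot\phi$ and $w_2=J\xi\cdot X$. By \eqref{stream}, $\nabla w_2=Ja\nabla w_1$. The Jacobian of $w=(w_1,w_2)$ is therefore $a\nabla w_1\cdot\nabla w_1\ge c\,|Dw|^2$ for some $c>0$, so $w$ is quasiregular. It is nonconstant, and hence has discrete fibers by the Stoilow factorization \cite[Chapter 5]{AIM}. But $w$ is constant on the arc $\phi^{-1}([q,q'])$, a contradiction. Thus $Y$ and $X$ are injective.

\smallskip
\textbf{3.} By invariance of domain, $X$ is a homeomorphism onto an open set. Inequality \eqref{support} says that $f$ has a supporting plane at every point, with continuous slope $\phi\circ X^{-1}$. Hence $f\in C^1$ and $\nabla f=\phi\circ X^{-1}$. If a tangent plane touched the graph at a second point, it would be tangent there as well. This is impossible because $\phi$ is injective.
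\end{proof}

\section{Global Existence of the Evolving Surfaces}\label{S5}

We can now prove the main result.

\begin{theorem}\label{T51}
Let $\Omega\subset\R^2$ be a domain that is conformally equivalent to a bounded domain. Let $(\uu,p)\in L^\infty(\Omega\times I)$ be a weak solution of \eqref{euler}, let $c>\|p\|_{L^\infty}$, and set
\[
S=\uu\otimes\uu+(p+c)\,\Id .
\]
More generally, let $S$ be any measurable field on $\Omega\times I$ with $S(t)\in\cS_\Lambda(\Omega)$ for all $t$. Then there are $r>2$ and maps $\y(t)\in W^{1,r}_{\rm loc}(\Omega;\R^3)$, $t\in I$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\y(t)$ realizes $S(t)$, and it is a homeomorphism of $\Omega$ onto the graph of a strictly convex $C^1$ function.
\item[\rm(ii)] If $S(t)\in C^{m,\alpha}_{\rm loc}(U)$ for an open set $U\subset\Omega$, then $\y(t)|_U$ is a $C^{m+1,\alpha}_{\rm loc}$ embedding. Its image is a $C^{m+2,\alpha}_{\rm loc}$ surface with Gauss curvature $\det S(t)$.
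\item[\rm(iii)] $\y(t)$ depends only on $S(t)$, and $t\mapsto\y(t)\in W^{1,r}_{\rm loc}$ is measurable. It is continuous if $t\mapsto S(t)$ is continuous into $L^1_{\rm loc}$, and of class $C^\ell$ if $t\mapsto S(t)$ is of class $C^\ell$ into $L^\infty$.
\end{enumerate}
If $\Omega$ is bounded and $S$ is the restriction of a smooth field on $\R^2\times I$, then there is also a family $\y\in C^\infty(\overline\Omega\times I)$ of embeddings satisfying {\rm(i)}. For a solution of \eqref{euler}, its fundamental forms solve the geometric flow \eqref{GC}, \eqref{flow} on all of $\Omega\times I$.
\end{theorem}

\begin{proof}
For a bounded weak solution, $S$ has eigenvalues $p+c$ and $p+c+|\uu|^2$. After a change on a null set, $S(t)\in\cS_\Lambda(\Omega)$ for all $t$ and some $\Lambda$. So it suffices to treat the general case.

Let $G$ be the unit disc, and fix an injective holomorphic map $\chi:\Omega\to G$. Define $\tilde S(t)$ by \eqref{change} on $\chi(\Omega)$, and set $\tilde S(t)=\Id$ on the rest of $G$. Since $\chi$ is conformal, $\tilde S(t)\in\cS_\Lambda(G)$. Put
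\[
\y(t)=\y_G[\tilde S(t)]\circ\chi .
\]
Statement (i) follows from Lemma \ref{L31} and Propositions \ref{P42}--\ref{P43}.

In (ii), Proposition \ref{P42}(ii) shows that $\phi$ and $X$ are $C^{m+1,\alpha}_{\rm loc}$ diffeomorphisms on $\chi(U)$. Hence $\nabla f=\phi\circ X^{-1}$ is of class $C^{m+1,\alpha}_{\rm loc}$ on $X(\chi(U))$. The Gauss curvature is $\det h=\det S$.

The map $S\mapsto\tilde S$ is affine and bounded on $L^\infty$. On $\cS_\Lambda(\Omega)$, it turns convergence in $L^1_{\rm loc}$ into convergence in measure on $G$. Since $t\mapsto S(t)\in L^1_{\rm loc}$ is measurable, (iii) follows from Proposition \ref{P42}(iii)--(iv).

For the last assertion, take instead a disc $G\supset\overline\Omega$. Choose a smooth function $0\le\vartheta\le1$ that equals $1$ on $\overline\Omega\times I$ and is supported where the extension of $S$ is positive definite. Then $\y_G[\vartheta S+(1-\vartheta)\Id]$ is smooth on $\overline G\times I$ by Proposition \ref{P42}(iv), and we restrict it to $\overline\Omega\times I$. Equations \eqref{GC} and \eqref{flow} hold by \S\ref{S2}.
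\end{proof}

The hypothesis on $\Omega$ holds whenever $\R^2\setminus\Omega$ contains a continuum with more than one point. Indeed, $\Omega$ then lies in a simply connected subdomain of the Riemann sphere to which the Riemann mapping theorem applies. Since $\y(t)$ depends only on $S(t)$, the bounds on $S$ need only be locally uniform in time, with $c$ and $r$ adjusted accordingly.

We next prescribe the initial surface.

\begin{theorem}\label{T52}
Let $\Omega$ be a smooth bounded simply connected domain, let $x_0\in\Omega$, and let $I=[0,T)$ with $T\le\infty$. Let $S\in C^\infty(\overline\Omega\times I)$ be positive definite. Let $\y_0$ be a smooth realization of $S(0)$ on $\overline\Omega$ whose slope $\phi_0$ is a diffeomorphism of $\overline\Omega$ onto $\overline G$, where $G$ is bounded and convex. Such a $\y_0$ exists for every smooth bounded convex $G$.

Then there is exactly one family $\y\in C^\infty(\overline\Omega\times I)$ of immersions of $\overline\Omega$ such that $\y(t)$ realizes $S(t)$ and
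\[
\y(0)=\y_0,\qquad \n(t)=\n(0)\ \text{ on }\p\Omega,\qquad \y(x_0,t)=\y_0(x_0).
\]
Each $\y(t)$ embeds $\Omega$ as a strictly convex graph.
\end{theorem}

\begin{proof}
Any orientation-preserving diffeomorphism $\chi:\overline\Omega\to\overline G$ gives an admissible initial surface, namely $\y_G[\tilde S(0)]\circ\chi$ with $\tilde S$ as in \eqref{change}.

Now let $\y_0$ be given. By \eqref{sym}, $\phi_0$ preserves orientation, so we may take $\chi=\phi_0$ and $x_*=\chi(x_0)$. Set
\[
\y(t)=\y_0(x_0)+\y_G[\tilde S(t)]\circ\chi .
\]
This family is smooth, and its slope equals $\phi_0$ on $\p\Omega$. The surface $\y_0\circ\chi^{-1}$ realizes $\tilde S(0)$ and has the identity as its slope. By the converse part of Lemma \ref{L31} and the uniqueness in Proposition \ref{P42}, $\y(0)=\y_0$.

Let $\y'$ be another such family. The set of times at which $\y'(t)=\y(t)$ is closed and contains $0$. Near any such time, the normal of $\y'$ has positive third component on $\overline\Omega$. Then Lemma \ref{L31} and Proposition \ref{P42} force $\y'=\y$ there. So this set is also open in $I$, and it is all of $I$.
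\end{proof}

\begin{corollary}\label{C53}
Let $\Omega$ be as in Theorem \ref{T52}, and let $\uu_0\in C^\infty(\overline\Omega)$ be divergence free and tangent to $\p\Omega$. Then the geometric flow \eqref{GC}, \eqref{flow} has a smooth solution on $\overline\Omega\times[0,\infty)$ with initial velocity $\uu_0$.
\end{corollary}

\begin{proof}
The Euler equations have a global smooth solution with these data \cite{Wolibner,Kato}. Add a smooth function of time to the pressure to make it positive, and apply Theorem \ref{T52}.
\end{proof}

\begin{remark}
Theorem \ref{T52} contains \cite[Theorem 5.1]{ACLSW}, including the choice of the initial surface. Given a smooth initial surface near $x_0$ with $p>0$, rotate it so that $\n(x_0)=(0,0,1)$. By \eqref{sym}, its slope is a diffeomorphism near $x_0$, and we take for $\Omega$ the preimage of a small disc. Shear flows and stagnation points need no separate treatment. Corollary \ref{C53} provides global solutions of the system whose solvability is raised in \cite[Remark 5.1]{ACLSW}.
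\end{remark}

\section{Wild Solutions, Compressible Flow, and General Continua}\label{S6}

The wild solutions of \cite{DS} have bounded velocity and bounded pressure. Theorem \ref{T51} therefore realizes them by strictly convex $C^1$ surfaces. The parametrized surface determines $S$. Hence it determines the shifted pressure, which is the smaller eigenvalue of $S$, and the velocity up to a pointwise sign.

Now consider the periodic solutions of Giri-Radu \cite{GR}, which are of class $C^\alpha$ for a given $\alpha<1/3$ and compactly supported in time. Their pressure, normalized to have mean zero, is $C^\alpha$ in space by the Schauder estimates. On any bounded part of the plane, they are thus realized by $C^{1,\alpha}$ embeddings onto convex surfaces of class $C^{2,\alpha}$. The surface is initially at rest, starts to move, and returns to its original position without ever wrinkling.

For the compressible Euler equations, and for a general continuum with Cauchy stress $\mathbf T$, the balance of momentum is $\p_t(\rho\uu)+\dv S=0$, where
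\[
S=\rho\,\uu\otimes\uu+p(\rho)\,\Id\qquad\text{or}\qquad S=\rho\,\uu\otimes\uu-\mathbf T .
\]

\begin{corollary}\label{C61}
Let $\Omega$ be conformally equivalent to a bounded domain. The conclusions of Theorem \ref{T51} hold for the flux of
\begin{enumerate}
\item[\rm(i)] every bounded weak solution of the compressible Euler equations with $p(\rho)=\rho^\gamma/\gamma$, $\gamma\ge1$, and $\inf\rho>0$;
\item[\rm(ii)] every motion of a continuum for which $S$ is bounded and uniformly definite, up to replacing $\y$ by $-\y$.
\end{enumerate}
For smooth solutions, the geometric flow takes the form $\p_t(\rho u^k)=\Gamma^k_{ij}S^{ij}$.
\end{corollary}

\begin{proof}
In each case, $S(t)$ or $-S(t)$ belongs to a fixed class $\cS_\Lambda(\Omega)$. The last statement follows from \eqref{GC}.
\end{proof}

Part (i) allows shocks, and it covers the wild solutions of \cite{CDK}. Part (ii) removes from \cite[Corollary 9.1]{ACLSW} both analyticity and the condition $T_{12}\ne\rho uv$.

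\section{Flows That Cannot Be Realized}\label{S7}

We use the coordinates $(s,\theta)\in\R\times\mathbb S^1$, where $x_1+ix_2=e^{s+i\theta}$. They are conformal, so a flux with radial eigenvalue $A$ and angular eigenvalue $B$ becomes $\diag(A,B)$ by \eqref{change}. The first lemma needs no sign condition on $A$ and $B$.

\begin{lemma}\label{L71}
Let $\y$ be a smooth realization of $\diag(A(s),B(s))$ on an annulus, and set
\[
F(s)=\int_0^{2\pi}\big(B|\p_\theta\y|^2-A|\p_s\y|^2\big)\,d\theta .
\]
Then
\[
F'(s)=\int_0^{2\pi}\big(A'|\p_s\y|^2+B'|\p_\theta\y|^2\big)\,d\theta .
\]
\end{lemma}

\begin{proof}
By \eqref{normal}, $\p_s(A\p_s\y)+B\p_\theta^2\y$ is orthogonal to $\p_s\y$. Let $P=\int|\p_s\y|^2d\theta$ and $Q=\int|\p_\theta\y|^2d\theta$. Integrating in $\theta$ gives $2A'P+AP'-BQ'=0$. Hence $(BQ-AP)'=B'Q+A'P$.
\end{proof}

The second lemma bounds the deviation of a realization from being conformal. It assumes nothing about the size of the surface.

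\begin{lemma}\label{L72}
Let $U$ be open in $\R^2$ or in $\R\times\mathbb S^1$, and let $\y$ be a smooth realization of $k\,\Id$ on $U$, where $k$ is a nowhere vanishing function. Set
\[
\delta=g_{11}+g_{22}-2\sqrt{\det\bg}\ge0 .
\]
Then, for every $\eta\in C_c^\infty(U)$,
\begin{equation}\label{bochner}
\int_U\eta^2k^2\delta\le\frac12\int_U\eta^2\big|\nabla\log|k|\big|^2+2\int_U|\nabla\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1.} Regard each tangent plane as a complex line on which $i$ acts as $\n\times$. The tangential derivatives $\mathrm D_1,\mathrm D_2$ commute with $i$. Set
\[
\ba=\p_1\y-i\,\p_2\y,\qquad \bb=\p_1\y+i\,\p_2\y .
\]
Then $|\bb|^2=\delta$ and $|\ba|^2=\delta+4\sqrt{\det\bg}>0$. So $\bb=\mu\ba$ for a smooth complex function $\mu$, and
\begin{equation}\label{lambda}
\lambda:=1-|\mu|^2=4\sqrt{\det\bg}\,/|\ba|^2>0 .
\end{equation}
Write $\ba=e^\beta\mathbf e$ with $|\mathbf e|=1$, and define real functions $\omega_j$ by $\mathrm D_j\mathbf e=i\omega_j\mathbf e$. Since $\kappa=k^2$, the structure equation is
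\begin{equation}\label{structure}
\curl\omega:=\p_1\omega_2-\p_2\omega_1=-k^2\sqrt{\det\bg}.
\end{equation}

\textbf{2.} Put $q=\log|k|$, $\p_\pm=\p_1\pm i\p_2$, $\mathrm D_\pm=\mathrm D_1\pm i\mathrm D_2$, and $\omega_\pm=\omega_1\pm i\omega_2$. We have $\mathrm D_1\p_2\y=\mathrm D_2\p_1\y$, and \eqref{normal} gives $\mathrm D_j\p_j\y=-\p_jq\,\p_j\y$. Therefore
\[
\mathrm D_+\ba=\mathrm D_-\bb=\gamma\,\ba,\qquad \gamma=-\tfrac12(\p_+q+\mu\,\p_-q).
\]
The equation for $\ba$ reads
\begin{equation}\label{beta}
\p_+\beta+i\omega_+=\gamma .
\end{equation}
Its complex conjugate gives $\mathrm D_-\ba=(\p_-\beta+i\omega_-)\ba=(\bar\gamma+2i\omega_-)\ba$. With $\nabla_j=\p_j+2i\omega_j$, the equation for $\bb=\mu\ba$ thus becomes
\[
(\nabla_1-i\nabla_2)\mu=\gamma-\mu\bar\gamma=-\tfrac12\lambda\,\p_+q .
\]
Let $|\nabla\mu|^2=|\nabla_1\mu|^2+|\nabla_2\mu|^2$ and $\Theta=\operatorname{Im}(\overline{\nabla_1\mu}\,\nabla_2\mu)$. Taking absolute values, we obtain
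\begin{equation}\label{theta}
|\nabla\mu|^2+2\Theta=\tfrac14\lambda^2|\nabla q|^2 .
\end{equation}

\textbf{3.} Define the real vector field $j$ by $j_l=\operatorname{Im}(\bar\mu\nabla_l\mu)$. Then $|j|\le|\nabla\mu|$. Since $[\nabla_1,\nabla_2]=2i\curl\omega$, we have
\[
\curl j=2\Theta-2k^2\sqrt{\det\bg}\,|\mu|^2,\qquad
j_2\,\p_1|\mu|^2-j_1\,\p_2|\mu|^2=2|\mu|^2\Theta .
\]
By \eqref{lambda}, these two identities give $\curl(j/\lambda)=2\Theta/\lambda^2-\frac12k^2\delta$. Substituting \eqref{theta}, we arrive at
\[
\frac{|\nabla\mu|^2}{\lambda^2}+\frac12k^2\delta=\frac14|\nabla q|^2-\curl\frac j\lambda .
\]
Multiply by $\eta^2$ and integrate by parts. The last term contributes at most
\[
2\int|\eta||\nabla\eta|\frac{|\nabla\mu|}{\lambda}\le\int\eta^2\frac{|\nabla\mu|^2}{\lambda^2}+\int|\nabla\eta|^2 ,
\]
and \eqref{bochner} follows.
\end{proof}

The third lemma allows us to delete a small set from the domain. For related results on isolated singularities of surfaces of constant curvature, see \cite{GHM}.

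\begin{lemma}\label{L73}
Let $\mathbb B$ be an open disc centered at the origin, and let $E\subset\mathbb B$ be compact, possibly empty, and of zero logarithmic capacity. Let $\y$ be a smooth realization of $k\,\Id$ on $\mathbb B\setminus E$, where $k$ is constant. Then $F(s)=0$ for every circle $|x|=e^s$ in $\mathbb B$ that encloses $E$.
\end{lemma}

\begin{proof}
We may assume that $k\ne0$. We use Cartesian coordinates, $z=x_1+ix_2$, and the notation of the preceding proof. By \eqref{normal}, $\Delta\y$ is normal, so $\Phi=g_{11}-g_{22}-2ig_{12}$ is holomorphic on $\mathbb B\setminus E$. Moreover,
\[
F=-k\operatorname{Re}\int_0^{2\pi}z^2\Phi\,d\theta .
\]
It therefore suffices to extend $\Phi$ holomorphically to $\mathbb B$. This is trivial if $\Phi\equiv0$. Otherwise, the zeros of $\Phi$ are isolated, because $\mathbb B\setminus E$ is connected.

We have $|\Phi|=|\ba||\bb|$, so $\log|\mu|=\log|\Phi|-2\beta$. Since $\gamma=0$, equations \eqref{beta} and \eqref{structure} give $\Delta\beta=-k^2\sqrt{\det\bg}$. Hence
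\[
\log|\mu|<0,\qquad \Delta\log|\mu|\ge2k^2\sqrt{\det\bg}\qquad\text{on }\mathbb B\setminus E .
\]
A subharmonic function that is bounded above extends subharmonically across a closed polar set \cite[\S3.6]{Ransford}. Take a disc $\mathbb B'$ with $E\subset\mathbb B'\Subset\mathbb B$. The Riesz mass of the extension is finite on $\mathbb B'$, so $\sqrt{\det\bg}$ is integrable there. By the maximum principle, $\sup_{\mathbb B'\setminus E}|\mu|<1$. Then \eqref{lambda} shows that $\nabla\y\in L^2(\mathbb B'\setminus E)$.

By \eqref{lel}, $k\p_1\y=\n\times\p_2\n$ and $k\p_2\y=-\n\times\p_1\n$. Thus $\n\times\Delta\n=0$, and $\n$ is a harmonic map of finite energy from $\mathbb B'\setminus E$ to the sphere. Since $E$ has zero capacity, there are cutoffs $0\le\eta_l\le1$ that vanish near $E$, with $\eta_l\to1$ a.e.\ and $\|\nabla\eta_l\|_{L^2}\to0$. Using them, we see that $\n\in W^{1,2}(\mathbb B')$ and that $\n$ is weakly harmonic in $\mathbb B'$. Weakly harmonic maps from a planar domain to a sphere are smooth, by H\'elein's theorem \cite{Helein}. So $\n$, $\nabla\y$, and $\Phi$ extend smoothly across $E$, and the extension of $\Phi$ is holomorphic by continuity.
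\end{proof}

\begin{theorem}\label{T74}
Let $E\subset\R^2$ be compact, possibly empty, and of zero logarithmic capacity. There is a smooth bounded steady solution $(\uu,p)$ of \eqref{euler} on $\R^2$, tending to zero at infinity, such that for no $c\in\R$ does $\uu\otimes\uu+(p+c)\Id$ have a smooth realization on $\R^2\setminus E$.
\end{theorem}

\begin{proof}
The proof has four steps.

\smallskip
\textbf{1.} \emph{The vortex.} Choose $s_0\ge4$ with $E\subset\{|x|<e^{s_0-1}\}$. Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ for $s\le s_0$ and $\vartheta=1$ for $s\ge s_0+1$. Set
\[
V(s)=\frac{\vartheta(s)}{s},\qquad \uu=V(s)(-\sin\theta,\cos\theta),\qquad p=-\int_s^\infty V^2 .
\]
Since $\p_sp=V^2$, this is a steady solution. It is smooth and bounded, and it tends to zero at infinity.

Fix $c\in\R$ and suppose that $\y$ is a smooth realization on $\R^2\setminus E$. The flux is $\diag(A,B)$ with $A=p+c$ and $B=A+V^2$. For $s\ge s_0$,
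\[
A'=\frac{\vartheta^2}{s^2},\qquad
B'\ge\frac{\vartheta^2}{s^2}\Big(1-\frac2s\Big)\ge\frac{\vartheta^2}{2s^2}.
\]

\textbf{2.} \emph{A lower bound for $F'$.} For $|x|\le e^{s_0}$, the flux is a constant multiple of $\Id$. So $F(s_0)=0$ by Lemma \ref{L73} and continuity. Lemma \ref{L71} then gives, for $s>s_0+1$,
\begin{equation}\label{Fprime}
F(s)>0,\qquad F'(s)\ge\frac1{2s^2}\int_0^{2\pi}\big(|\p_s\y|^2+|\p_\theta\y|^2\big)\,d\theta .
\end{equation}

\textbf{3.} \emph{The end at infinity.} For $s>s_0+1$, we have $A=c-s^{-1}$ and $B=c-s^{-1}+s^{-2}$. For every value of $c$, including $c=0$, there are therefore $s_1>s_0+1$ and $C$ such that
\[
AB>0,\qquad \frac12\le\frac BA\le2,\qquad |(\log AB)'|\le\frac Cs\qquad\text{for }s\ge s_1 .
\]
Define $\tau$ by $d\tau=\sqrt{B/A}\,ds$. By \eqref{change}, in the coordinates $(\tau,\theta)$ the map $\y$ realizes $k\,\Id$ with $k^2=AB$. The gradient of $\log|k|$ is square integrable on the half-cylinder.

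Apply Lemma \ref{L72} with cutoffs $\eta(\tau)$ that equal $1$ on longer and longer intervals and have two transition regions of unit length. Their Dirichlet integrals are bounded. Hence
\begin{equation}\label{dint}
d(s):=\int_0^{2\pi}k^2\delta\,d\theta\qquad\text{satisfies}\qquad\int_{s_1+2}^\infty d(s)\,ds<\infty .
\end{equation}

\textbf{4.} \emph{The contradiction.} In the coordinates $(\tau,\theta)$, we have $F=B\int(g_{22}-g_{11})\,d\theta$. Also,
\[
(g_{22}-g_{11})^2\le(g_{11}+g_{22})^2-4\det\bg\le2(g_{11}+g_{22})\,\delta .
\]
The Cauchy-Schwarz inequality, $g_{11}\le2|\p_s\y|^2$, and \eqref{Fprime} give
\[
F^2\le\frac{2B}{A}\,d(s)\int_0^{2\pi}(g_{11}+g_{22})\,d\theta\le16\,s^2\,d(s)\,F'(s).
\]
Therefore
\[
\frac1s\le4\sqrt{d(s)\,\frac{F'}{F^2}}\le2d(s)+2\frac{F'}{F^2}.
\]
The right-hand side is integrable at infinity, by \eqref{dint} and because $F$ is positive and increasing. The left-hand side is not. This completes the proof.
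\end{proof}

\begin{corollary}\label{C75}
For a finitely connected domain $\Omega\subset\R^2$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every smooth bounded solution of \eqref{euler} on $\Omega$, some constant can be added to the pressure so that the flux has a smooth realization on $\Omega$ at each time.
\item[\rm(ii)] $\R^2\setminus\Omega$ is infinite.
\end{enumerate}
In particular, $\R^2$ is the only simply connected domain on which {\rm(i)} fails.
\end{corollary}

\begin{proof}
If (ii) holds, one of the finitely many components of the complement of $\Omega$ in the Riemann sphere has more than one point. Then $\Omega$ is conformally equivalent to a bounded domain, and Theorem \ref{T51} gives (i). If (ii) fails, apply Theorem \ref{T74} with $E=\R^2\setminus\Omega$.
\end{proof}

For a gas, the obstruction already appears for compactly supported perturbations of a constant state. It also shows that vacuum must be excluded from Corollary \ref{C61}.

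\begin{proposition}\label{P76}
Suppose that a gas is at rest at some instant, with pressure $k(|x|)\ge0$. Assume that $k$ is smooth, nonincreasing, and nonconstant, and that it is constant near the origin and for $|x|\ge R$. If $k(R)>0$, the flux $k\,\Id$ has no smooth realization on $\R^2$. If $k(R)=0$, it has none on any centered disc of radius larger than $R$.
\end{proposition}

\begin{proof}
Suppose that a realization exists. By Lemma \ref{L71}, $F$ is nonincreasing and nonconstant. By Lemma \ref{L73}, $F=0$ near the origin. But $F=0$ also for $|x|>R$. This is clear if $k(R)=0$. If $k(R)>0$, it follows from Lemma \ref{L73} with $E=\{0\}$ after the conformal change $z\mapsto1/z$. This is a contradiction.
\end{proof}

\begin{remark}
Boundedness of the pressure cannot be dropped from Theorem \ref{T51}, even for smooth flows. By \eqref{GC}, a flux with a smooth realization satisfies $\dv S=0$ at every point where $S=0$. Let $H$ be harmonic on $\Omega$, with $\nabla H\ne0$ and $H(\Omega)=\R$. Then
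\[
\uu=t\nabla H,\qquad p=-H-\tfrac12t^2|\nabla H|^2
\]
solves \eqref{euler}. For every $c$, the flux $(c-H)\Id$ at $t=0$ vanishes at a point where its divergence does not.

The choice $H=x_1$ on the channel $\R\times(0,1)$ gives an example whose velocity is bounded on bounded time intervals. For an example of finite energy in the unit disc, let $H$ be the real part of a conformal map onto a domain of finite area that contains the real axis.
\end{remark}

\section{Concluding Remarks}\label{S8}

\subsection{Wrinkles}

Our results show that wildness of a bounded flow does not force the associated surface to wrinkle. Wrinkled \emph{approximations}, as in \cite[\S7]{ACLSW}, are a separate matter. For a smooth flow on a smooth bounded domain and a compact time interval, the embeddings of Theorem \ref{T51} are strictly short with respect to a large constant multiple of the Euclidean metric. At each time they can therefore be approximated uniformly, now on the entire domain, by $C^{1,\alpha}$ isometric immersions of that metric. By Cao-Hirsch-Inauen \cite{CHI}, any $\alpha<1/3$ is allowed. We make no contribution to that exponent.

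\subsection{What remains open}

Theorems \ref{T51} and \ref{T74} settle all finitely connected domains and many others. They do not settle, for example, the complement of a compact set of positive capacity that carries no bounded univalent function. The vortex of Theorem \ref{T74} has infinite energy. We do not know whether every smooth incompressible flow of finite energy on $\R^2$ has a global realization for a suitable constant in the pressure. For gases, Proposition \ref{P76} answers the analogous question in the negative.

\end{document}
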